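\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\toric}{_{\mathrm{toric}}}
\newcommand{\poly}{_{\mathrm{poly}}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\dvg}{div}
\renewcommand{\qedsymbol}{Q.E.D.}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{definition}{Definition}

\title{A Direct Construction of the\\ Monomial-Divisor Mirror Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a pair of Calabi-Yau hypersurfaces attached to polar reflexive polyhedra,
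Aspinwall, Greene and Morrison identified the polynomial deformations of one
with the toric divisor classes of the other, under a ``dominance'' hypothesis
on moduli spaces. We give a short proof of their theorem which uses no moduli
spaces, Jacobian rings or Hodge theory. The relations among divisors are read
off from the residues of a logarithmic $1$-form, and the relations among
monomials from the edges of the Newton polyhedron. The only cohomological input
is the standard vanishing for powers of the anticanonical bundle of a toric
variety. The same computation shows that the dominance hypothesis always holds.
\end{abstract}

\section{Polar polyhedra}

Mirror symmetry is expected to exchange the deformations of one Calabi-Yau
variety with the divisor classes of another. Roan \cite{roan1} made this
exchange explicit for the mirror pairs of Greene and Plesser \cite{GP}, and
Batyrev \cite{batyrev} then found a combinatorial source for many more pairs.
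Let $M$ and $N$ be dual lattices of rank $n=d+1$. A lattice polytope
$P\subset M_\R$ with $0$ in its interior is \emph{reflexive} if its polar
\[
P^\circ=\{x\in N_\R \mid \pair{x}{y}\ge-1\text{ for all }y\in P\}
\]
is again a lattice polytope. Laurent polynomials with Newton polyhedra $P$ and
$P^\circ$ then define $d$-dimensional Calabi-Yau hypersurfaces $X$ and $Y$ in
suitable toric varieties.

The facets of $P^\circ$ are the sets
$F_v=\{x\in P^\circ\mid\pair{x}{v}=-1\}$, one for each vertex $v$ of $P$. We
sort the lattice points of $P^\circ$ by the number of facets which contain them:
\[
P^\circ\cap N=\{0\}\sqcup R\sqcup A,
\]
where the points of $R$ lie on exactly one facet and those of $A$ on at least
two. A point of $A$ labels both a divisor on $X$ and a monomial in the equation
of $Y$. The theorem of Aspinwall, Greene and Morrison \cite{AGM} says that this
labelling induces an isomorphism
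$H^{d-1,1}\poly(Y)\cong H^{1,1}\toric(X)$, the \emph{monomial-divisor mirror
map}: each space is the complexified cokernel of
\[
\ad:M\to\Z^A,\qquad \ad(m)=(\pair{a}{m})_{a\in A}.
\]
We assume throughout that $n\ge3$.\footnote{This restriction is tacit in
\cite{AGM}, and cannot be dropped. If $P^\circ$ is the polygon with vertices
$(\pm1,0)$ and $(0,\pm1)$, then $R$ is empty and $\Coker(\ad)$ has rank $2$,
while $Y$ is an elliptic curve and $h^{0,1}(Y)=1$. For $n=1$ all the spaces are
zero.}

The argument in \cite{AGM} passes through the homogeneous coordinate ring, the
description of the automorphism group of a toric variety by Demazure and Cox
\cite{demazure,cox}, and a birational quotient by this group, which need not be
reductive. It also takes two facts for granted: that restriction to $X$ creates
no new linear equivalences among the toric divisors which meet $X$, and that
the tangent space of the quotient injects into $H^1(\Theta_Y)$.

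More detailed treatments draw on further theory. Batyrev's Hodge numbers rest
on the mixed Hodge theory of Danilov and Khovanski\u{\i} \cite{DK}; a textbook
account is given by Cox and Katz \cite{CK}. Mavlyutov \cite{mav1,mav2} and Roan
\cite{roan2} use Jacobian rings, and go on to treat the non-polynomial and
non-toric classes, which we do not consider. The relations among divisors on a
general $X$ can also be obtained from the Grothendieck-Lefschetz theorem of
Ravindra and Srinivas \cite{RS}. The work closest to ours is that of Giesler
\cite{giesler}, who gives the formula in our Lemma for minimal models of a much
wider class of toric hypersurfaces. He identifies the kernel of the
Kodaira-Spencer map cohomologically with the Lie algebra of the ambient
automorphism group, and then applies the structure theory of that group.

In this note we compute both spaces directly from their definitions, using only
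the textbook facts on toric line bundles listed in section~\ref{sec:hyp}. The
argument for divisors is a logarithmic version, in degree one, of the classical
deduction of Lefschetz's theorem from a vanishing theorem \cite{KS}; toric
logarithmic forms are used as in \cite{DK}. The main simplification concerns
the monomials. There, the cohomology of the ambient tangent sheaf and the
structure of the automorphism group are both replaced by the observation that
each edge of $P^\circ$ lies on two facets. The vector fields which emerge are
Demazure's, but we need none of his results about them. The proof is complete
at the end of section~\ref{sec:mon}. Section~\ref{sec:dom} adds that the
dominance hypothesis is automatic.\footnote{To the best of our recollection
dominance is also established in \cite{CK}, and we claim no novelty for that
statement.}

\section{Hypersurfaces}\label{sec:hyp}

As in \cite{AGM}, choose simplicial subdivisions $\Delta$ and $\Delta^\circ$ of
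the normal fans of $P$ and $P^\circ$, whose sets $\Xi$ and $\Xi^\circ$ of
primitive ray generators satisfy
\begin{equation}\label{eq:fans}
A\subset\Xi\subset(P^\circ\cap N)-\{0\},\qquad
\Xi^\circ\subset(P\cap M)-\{0\}.
\end{equation}
The upper bounds are the standing convention of \cite{AGM} which keeps the
hypersurfaces Calabi-Yau. Note that $\Xi^\circ$ necessarily contains the
vertices of $P$. Let $V$ and $V^\circ$ be the corresponding toric varieties,
with open tori $T$ and $T^\circ$ and boundary divisors
$D=\sum_{a\in\Xi}D_a$ and $D^\circ=\sum_{w\in\Xi^\circ}D^\circ_w$. (We omit the
hats used in \cite{AGM}.) The inclusion $A\subset\Xi$ plays no role in this
section, so what we say about $V$ applies equally to $V^\circ$.

We use the following standard facts \cite[Chapters 3, 4, 6, 8, 9]{CLS}.
\begin{enumerate}
\item[(i)] $V$ is normal, complete and Cohen-Macaulay, and each $D_a$ is normal.
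The union of $T$ and the open orbit of $D_a$ is the smooth chart
$U_a=\operatorname{Spec}\C[\chi^m:\pair{a}{m}\ge0]$.
\item[(ii)] $\cO_V(D)$ is the anticanonical line bundle. Its sections have the
basis $\chi^m$, $m\in P\cap M$. The section $\chi^m$ vanishes to order
$\pair{a}{m}+1$ along $D_a$, and those of order zero restrict to distinct
monomials on the open orbit of $D_a$. At each torus-fixed point exactly one of
the sections $\chi^m$ is nonzero. The exponents which occur in this way are the
vertices of $P$, and the corresponding sections generate $\cO_V(D)$.
\item[(iii)] $H^i(\cO_V(kD))=0$ for $0<i<n$ and all $k\in\Z$. For $k\ge0$ this
is the vanishing theorem for globally generated toric line bundles, and for
$k<0$ it follows by Serre duality \cite[\S9.2]{CLS}.
\end{enumerate}

Following Batyrev, we call a section $p$ of $\cO_V(D)$, or its zero scheme $X$,
\emph{regular} if the scheme-theoretic intersection of $X$ with each torus orbit
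is empty or smooth of codimension one in the orbit. By Bertini's theorem and
(ii), the general member of any linear system containing the vertex monomials is
regular. A regular $X$ misses the fixed points, so the coefficients of $p$ at
the vertices of $P$ are nonzero.

Let $X$ be regular, and put $X'=X\cap\bigcup_aU_a$. Then $X'$ is smooth and
transverse to $D$. Since $X$ contains no orbit, $X\cap T$ is dense in $X$, and
$X-X'$ has codimension at least two in $X$. As a Cartier divisor in $V$, the
scheme $X$ is Cohen-Macaulay, so it is normal by Serre's criterion. In
particular, sections of a vector bundle extend from $X'$ to $X$. Finally,
applying (iii) to the sequences
\[
0\to\cO_V((k-1)D)\xrightarrow{\ p\ }\cO_V(kD)\to\cO_X(kD)\to0
\]
for $k=0,1,-1$ gives
\begin{equation}\label{eq:coh}
H^0(\cO_X)=\C,\qquad H^0(\cO_X(D))=H^0(\cO_V(D))/\C p,\qquad
H^1(\cO_X(-D))=0 .
\end{equation}
The last equality uses $n\ge3$.

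\section{Divisors}\label{sec:div}

Let $X\subset V$ be regular. By definition, $H^{1,1}\toric(X)$ is the subspace
of $A_{d-1}(X)\otimes\C$ spanned by the classes of the divisors $X\cap D_a$,
$a\in\Xi$. Every component of $X\cap D_a$ meets the open orbit of $D_a$. On that
orbit, $p$ restricts to the sum of its terms on the face of $P$ whose vertices
are the $v$ with $a\in F_v$. If $a\in R$ this sum is a single nonzero term, and
has no zeros. If $a\in A$ it has at least two nonzero terms, so it is not a unit
and has a zero. Thus $X\cap D_a$ is nonempty exactly when $a\in A$.

To find the relations among these divisors, write the differentials of
functions on $V$ as sections of $M_\C\otimes\cO_V$, by the rule
$d\chi^m=m\otimes\chi^m$. Sending a local equation $q$ of $X$ to $dq|_X$
defines the first map in an exact sequence
\begin{equation}\label{eq:conormal}
0\to\cO_X(-D)\to M_\C\otimes\cO_X\to\cE\to0 .
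\end{equation}
The value of $dq$ at a point of $X$ is the derivative of $q$ along the torus
orbit through that point, which is nonzero by regularity. Hence $\cE$ is a
vector bundle. Over $X'$, the sequence \eqref{eq:conormal} is the logarithmic
conormal sequence, so $\cE|_{X'}=\Omega^1_{X'}(\log D)$. The $1$-form defined by
$m\in M_\C$ has residue $\pair{a}{m}$ along $X'\cap D_a$. By \eqref{eq:coh},
every global section of $\cE$ is defined by some $m\in M_\C$.

Now let $\varphi\in\Z^A$, and suppose that $\sum\varphi_a\,(X\cap D_a)$ is the
divisor of a rational function $u$ on $X$. Then $du/u$ is a section of $\cE$
over $X'$, hence over $X$, so it is defined by some $m\in M_\C$. Taking residues
gives $\varphi_a=\pair{a}{m}$ for all $a\in A$. Conversely, for $m\in M$ the
vector $\ad(m)$ gives the divisor of $\chi^m|_X$. The kernel of
$\Z^A\to A_{d-1}(X)$ therefore contains $\ad(M)$ and lies in $\ad(M_\C)$.
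Tensoring with $\C$, and writing $e_a$ for the standard basis of $\C^A$, we
obtain
\begin{equation}\label{eq:divisors}
\C^A/\ad(M_\C)\xrightarrow{\ \cong\ }H^{1,1}\toric(X),\qquad
e_a\mapsto[X\cap D_a].
\end{equation}

\section{Monomials}\label{sec:mon}

Let $L=H^0(\cO_{V^\circ}(D^\circ))$ be the space of Laurent polynomials with
exponents in $P^\circ\cap N$, and let $Y\subset V^\circ$ be the hypersurface
defined by a regular $f=\sum c_a\chi^a\in L$. Each $m\in M_\C$ gives a
torus-invariant vector field $\partial_m$ on $V^\circ$, with
$\partial_m\chi^b=\pair{b}{m}\chi^b$.

Applying derivations to local equations of $Y$ gives the normal sequence
\[
0\to\Theta_Y\to\Der(\cO_{V^\circ},\cO_Y)\to\cO_Y(D^\circ)\to0 ,
\]
which is exact on the right because, by regularity, the images of the
$\partial_m$ have no common zero. For $g\in L$, the coboundary
$\kappa(g)\in H^1(\Theta_Y)$ of $g|_Y$ is the Kodaira-Spencer class of the
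deformation $f+\varepsilon g$. Contraction with a holomorphic $d$-form
identifies $H^1(\Theta_Y)$ with $H^{d-1,1}(Y)$, and by definition
$H^{d-1,1}\poly(Y)=\kappa(L)$. By exactness,
\begin{equation}\label{eq:criterion}
\kappa(g)=0\iff g=\xi(f)\text{ on }Y\cap T^\circ
\text{ for some global derivation }\xi:\cO_{V^\circ}\to\cO_Y .
\end{equation}

Each $r\in R$ supplies such a derivation. Let $F_v$, with $v=v(r)$, be the facet
containing $r$. Then $v$ is the only point of $P$ at which $r$ takes the value
$-1$, so $\pair{r}{w}\ge0$ for every other lattice point $w$ of $P$. The vector
field $\chi^r\partial_v$ sends $\chi^b$ to $\pair{b}{v}\chi^{b+r}$, so it
preserves the coordinate ring of every chart $U_w$, including $U_v$. By
normality it extends to $V^\circ$. The same inequalities show that
\begin{equation}\label{eq:fr}
f_r:=\chi^r(\partial_vf+f)=\sum_a(\pair{a}{v}+1)\,c_a\,\chi^{a+r}
\end{equation}
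belongs to $L$, since the terms with $a\in F_v$ drop out. On $Y\cap T^\circ$ we
have $f_r=\chi^r\partial_vf$.

\begin{lemma}
The kernel of $\kappa$ is spanned by $f$, the $\partial_mf$ for $m\in M_\C$, and
the $f_r$ for $r\in R$.
\end{lemma}

\begin{proof}
These elements lie in the kernel by \eqref{eq:criterion}. Conversely, let $g$
and $\xi$ be as in \eqref{eq:criterion}. For $b\in N$, the function
$\eta(b)=\xi(\chi^b)/\chi^b$ is regular on $Y\cap T^\circ$ and additive in $b$.
On $Y\cap U_w$ it has no pole if $\pair{b}{w}=0$, and at most a simple pole
along $D^\circ_w$ if $\pair{b}{w}=1$. By additivity it has at most a simple pole
for every $b$. So $\eta(b)$ is a section of $\cO_Y(D^\circ)$, and by
\eqref{eq:coh} it lifts to $L$. Choosing lifts on a basis of $N$ and extending
additively, we write them as
\[
h(b)=\sum_{a\in P^\circ\cap N}\pair{b}{h_a}\chi^a,\qquad h_a\in M_\C .
\]
This says that $\xi=\sum\chi^a\partial_{h_a}$ on $Y\cap T^\circ$. For any
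$u\in M_\C$, we are free to replace all the $h_a$ by $h_a-c_au$.

Let $v$ be a vertex of $P$, and suppose $\pair{b}{v}=0$. As the function
$\eta(b)$ has no pole on $Y\cap U_v$, the section $h(b)$ vanishes on
$Y\cap D^\circ_v$. This is the zero divisor of $f|_{D^\circ_v}$, and it is
reduced. Hence $h(b)/f$ restricts to a function without poles on the normal
complete variety $D^\circ_v$, which must be constant. The constant is additive
in $b$, so it equals $\pair{b}{u_v}$ for some $u_v\in M_\C$. Comparing the
coefficients of the monomials which survive on $D^\circ_v$, we find
\begin{equation}\label{eq:facet}
h_a\equiv c_au_v\pmod{\C v}\qquad\text{for all }a\in F_v\cap N .
\end{equation}

If two distinct facets $F_v$ and $F_{v'}$ meet, then $\C v\cap\C v'=0$, because
$v$ and $v'$ both take the value $-1$ at a common point. Since $n\ge3$, each
edge of $P^\circ$ lies on at least two facets. If $a$ and $a'$ are its
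endpoints, then $c_a$ and $c_{a'}$ are nonzero, and \eqref{eq:facet} gives
\[
h_a/c_a-h_{a'}/c_{a'}\in\C v\cap\C v'=0 .
\]
Any two vertices are joined by a path of edges, so $h_a/c_a$ has the same value
$u$ at all vertices. Replacing $h_a$ by $h_a-c_au$ and $u_v$ by $u_v-u$, we may
assume that $h_a=0$ at every vertex.

Now \eqref{eq:facet}, applied to a vertex of $F_v$, shows that $u_v\in\C v$.
Hence $h_a\in\C v$ whenever $a\in F_v$. It follows that $h_a=0$ for $a\in A$,
and that $h_r=t_r\,v(r)$ with $t_r\in\C$ for $r\in R$. Thus the element
$g-\partial_{h_0}f-\sum t_rf_r$ of $L$ vanishes on $Y$, and by \eqref{eq:coh} it
is a multiple of $f$.
\end{proof}

As in \cite{AGM}, the identification with $\Coker(\ad)\otimes\C$ is made using
equations in the subspace $L_0\subset L$ spanned by the $\chi^a$ with
$a\in A\cup\{0\}$.

\begin{definition}
An equation $f\in L_0$ is \emph{good} if it is regular and the elements
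\begin{equation}\label{eq:basis}
f,\qquad c_a\chi^a\ \ (a\in A),\qquad f_r\ \ (r\in R)
\end{equation}
form a basis of $L$.
\end{definition}

The general $f\in L_0$ is good. Indeed, the matrix expressing \eqref{eq:basis}
in terms of monomials is block triangular, with determinant
$c_0\,\delta\prod_{a\in A}c_a$, where $\delta$ is the determinant of the
coefficients of $\chi^s$ in $f_r$ for $r,s\in R$. By \eqref{eq:fr}, such a
coefficient equals $c_0$ if $s=r$, and does not involve $c_0$ otherwise. So
$\delta$ is a monic polynomial in $c_0$, and is not identically zero.

For good $f$, the Lemma says that $\kappa(L)$ is obtained from $L$ by discarding
the basis vectors $f$ and $f_r$, and then dividing by the elements
$\partial_mf=\sum_{a\in A}\pair{a}{m}\,c_a\chi^a$. That is,
\begin{equation}\label{eq:monomials}
\C^A/\ad(M_\C)\xrightarrow{\ \cong\ }H^{d-1,1}\poly(Y),\qquad
e_a\mapsto\kappa(c_a\chi^a).
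\end{equation}
Together, \eqref{eq:divisors} and \eqref{eq:monomials} prove the following.

\begin{theorem}
Let $P$ be a reflexive polyhedron of dimension $d+1\ge3$, and let $\Delta$ and
$\Delta^\circ$ be simplicial subdivisions of the normal fans of $P$ and
$P^\circ$ satisfying \eqref{eq:fans}. Let $X\subset V$ be a regular
anticanonical hypersurface, and let $Y\subset V^\circ$ have a good equation
$\sum c_a\chi^a$. Then $H^{d-1,1}\poly(Y)$ and $H^{1,1}\toric(X)$ are both
naturally isomorphic to $\Coker(\ad)\otimes\C$, and the resulting isomorphism is
\[
H^{d-1,1}\poly(Y)\xrightarrow{\ \cong\ }H^{1,1}\toric(X),\qquad
\kappa(c_a\chi^a)\mapsto[X\cap D_a]\quad(a\in A).
\]
\end{theorem}

This contains the theorem of \cite{AGM}, which concerns general members of the
two families. The general $X$ is regular. The dominance hypothesis, recalled
below, ensures that an automorphism of $V^\circ$ carries the general $Y$ to a
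hypersurface whose equation is general in $L_0$, and therefore good. The map is
also the same: in \cite{AGM} the vector $e_a$ stands for the invariant vector
field $c_a\,\partial/\partial c_a$ on the torus $(\C^*)^A/T^\circ$ of
coefficients, and $\kappa(c_a\chi^a)$ is its Kodaira-Spencer class.

\section{Dominance}\label{sec:dom}

The group $G=\C^*\times\Aut^0(V^\circ)$ acts on the space $L$ of anticanonical
sections, the first factor by scaling, and its subgroup $G_0=\C^*\times T^\circ$
preserves $L_0$. The \emph{dominance property} of \cite{AGM} asks that the map
from the birational quotient of $L_0$ to that of $L$ be dominant, and that the
two quotients have the same dimension. In terms of orbits, it asks that
$G\cdot L_0$ be dense in $L$, and that the general $G$-orbit in $L$ have the
same codimension as the general $G_0$-orbit in $L_0$. To verify this we need one
more general fact: the identity component of the automorphism group of a
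complete complex variety is an algebraic group, whose Lie algebra is the space
of global vector fields \cite{MO}.

As an anticanonical section, $f$ is the corresponding Laurent polynomial times
an invariant $n$-vector field on $T^\circ$. Its Lie derivative along a vector
field $\xi$ is therefore $\xi(f)-f\dvg\xi$, the divergence being taken with
respect to the invariant volume form. For regular $f$ this lies in $\Ker\kappa$,
by \eqref{eq:criterion}. It equals $\partial_mf$ when $\xi=\partial_m$, and it
equals $f_r$ when $\xi=\chi^r\partial_{v(r)}$, whose divergence is $-\chi^r$.
By the Lemma, then, $\Ker\kappa$ is exactly the tangent space $T_f(Gf)$.

Let $f$ be good. The basis \eqref{eq:basis} shows that the inclusion
$L_0\subset L$ induces an isomorphism
\begin{equation}\label{eq:slice}
L_0/T_f(G_0f)\xrightarrow{\ \cong\ }L/T_f(Gf).
\end{equation}
In particular the action map $G\times L_0\to L$ has surjective differential at
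$(1,f)$, so the orbits of good equations cover a dense Zariski-open subset of
$L$. For these orbits, \eqref{eq:slice} gives the equality of codimensions.
Hence the dominance property always holds, and the Theorem applies to the
general members of both families with no further hypothesis.

\end{document}
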